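\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm,cite}
\usepackage[margin=2cm]{geometry}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fp}{f.p.}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
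\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{An index formula for nonlocal boundary value problems associated with arbitrary actions of discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a discrete group act by diffeomorphisms on a compact manifold with boundary. We compute the index of Boutet de Monvel operators with shifts whose symbols are invertible in a smooth crossed product. No condition is imposed on the group or on the action. We show that the index localized at a conjugacy class of elements of finite order is given by explicit integrals over the fixed point sets in the manifold and in its boundary. Together with the recent solution of the $\ell^1$-Bass conjecture, this expresses the Fredholm index as a finite sum over such classes. An example shows that the latter statement fails if ellipticity is understood in the maximal $C^*$-crossed product.
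\end{abstract}

\section{Introduction}

This paper is concerned with the index of boundary value problems of the form
$$
\cD=\sum_{g\in\Gamma}\cD_gT_g .
$$
Here $\Gamma$ is a discrete group acting on a compact manifold $M$ with boundary $X$, the $T_g$ are the shift operators, and the $\cD_g$ belong to the Boutet de Monvel algebra. For the trivial group the index was computed by Boutet de Monvel~\cite{BdM}, and Fedosov~\cite{Fed} wrote it as the sum of an integral over $T^*M$ and an integral over $T^*X$. We obtain a formula of Fedosov's type for every group and every action.

For infinite groups the symbols form a crossed product, and the problem belongs to noncommutative geometry~\cite{Con}. On closed manifolds, Nazaikinskii, Savin and Sternin~\cite{NSS} treated isometric actions of groups of polynomial growth. For nonisometric actions the Fredholm index is known for $\mathbb Z$ (see the survey~\cite{SaSt}) and for $\mathbb Z\times F$ with $F$ finite (Abbas and Savin~\cite{AbSa}). For general actions there are results on the algebraic crossed product. The index is then a sum of terms localized at conjugacy classes. The term at the identity was computed by Perrot and Rodsphon~\cite{PeRo} and, in deformation quantization, by Gorokhovsky, de Kleijn and Nest~\cite{GKN}. Other terms were expressed through complete symbols, as residues by Perrot~\cite{Per} and as algebraic indices by Savin and Schrohe~\cite{SaSch}. The latter authors also proved that elements of infinite order do not contribute if the group is a finite extension of an Abelian group.

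On manifolds with boundary, the closest result is the index theorem of Boltachev and Savin \cite[Theorem~3]{BS}. It assumes that the action is isometric and that $\Gamma$ has polynomial growth, and it gives the index as a series over all conjugacy classes. The proof reduces the problem to~\cite{NSS} on the double of $M$. Cyclic cocycles on the symbol algebra were constructed in~\cite{BS2}. Isometric actions which do not preserve $M$ are studied in~\cite{ESS}; we do not consider them.

Our main result, Theorem~\ref{th-main}, removes both assumptions of~\cite{BS}. Part~(a) computes the index localized at any class of elements of finite order in terms of the principal symbol. As far as we know, this is new even for closed manifolds and finite sums. Part~(b) says that the Fredholm index is the sum of these terms and that only finitely many of them are nonzero. Part~(b) is deduced from~(a) and the $\ell^1$-Bass conjecture, which is proved for all groups in the recent preprint~\cite{OAI} and was known earlier for a large class including the amenable groups~\cite{BCM}. Part~(a) does not depend on these results. As in~\cite{BS}, ellipticity means invertibility of the symbol in a smooth crossed product, and all elliptic operators of~\cite{BS} are covered.

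The proof uses neither a homotopy classification nor the double. We construct a homotopy of cyclic cocycles on an algebra of semiclassical operators which joins the operator trace to the topological index. The passage to semiclassical operators follows Fedosov~\cite{Fed} and Nest and Tsygan~\cite{NeTs}; for boundary value problems see~\cite{ANS}. The cocycles combine the formulas of Jaffe, Lesniewski and Osterwalder~\cite{JLO} and Bismut~\cite{Bis} with simplicial connections~\cite{Dup} (compare~\cite{Gor}). Their local model is close to the cocycle of Feigin, Felder and Shoikhet~\cite{FFS}.

The paper is organized as follows. Secs.~2 and~3 describe the operators and their localized indices. Sec.~4 produces cyclic cocycles from differential forms on simplices. The Chern forms are defined in Sec.~5, and the index theorem is stated in Sec.~6. Secs.~7--9 contain the proof. In Sec.~10 we examine how far the ellipticity condition can be weakened.

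\section{Boutet de Monvel algebra}

Let $M$ be a smooth compact manifold of dimension $n$ with boundary $X$, possibly empty. All $L^2$-spaces consist of half-densities, so a diffeomorphism $g$ of $M$ defines a unitary operator $T_g$ on $H=L^2(M)\oplus L^2(X)$. Let $\Psi$ be the algebra of Boutet de Monvel operators of order and type zero on $H$, and let $\Sigma$ be the Fr\'echet algebra of their principal symbols. The $C^*$-closures satisfy $\overline\Psi/\cK=\overline\Sigma$, where $\cK$ is the ideal of compact operators; see~\cite{ReSc}.

\paragraph{Symbols.}
We write $V=T_xM$. For $x\in X$ we put $V_0=T_xX$ and denote the inward half-space by $V_+$. A symbol $f\in\Sigma$ is a pair $(f^M,f^X)$. The interior symbol $f^M(x,\xi)$ is homogeneous of degree zero and has the transmission property. We also regard it as a translation invariant operator on $L^2(V)$. The boundary symbol $f^X$ is an operator on $L^2(V_+)\oplus L^2(V_0)$ commuting with translations along $V_0$. An inward vector $\nu$ gives coordinates $v=v'+v_n\nu$, and the Fourier transform in $v'$ turns $f^X$ into a family of operators on $L^2(\R_+)\oplus\CC$,
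\begin{equation}\label{eq-bsym}
f^X(x,\xi')=\bigl(f^M(x,\xi',-i\partial_{v_n})_+\oplus0\bigr)+G(x,\xi').
\end{equation}
The subscript $+$ means truncation to the half-line. The \emph{Green part} $G$ has kernel in $(\mathcal S(\overline\R_+)\oplus\CC)^{\widehat\otimes2}$. It satisfies $G(x,\lambda\xi')=\kappa_\lambda G(x,\xi')\kappa_\lambda^{-1}$, where $\kappa_\lambda(u,z)=(\lambda^{1/2}u(\lambda\,\cdot),z)$. Fedosov's regularized trace is $\tr'f^X=\Tr G$.

Let $\widetilde\Sigma$ consist of the pairs $(f^M,f^X)$ of the form~\eqref{eq-bsym} such that $f^M$ and $G$ are smooth on the whole of $T^*M$ and $T^*X$, and differ at infinity from the components of an element of $\Sigma$ by Schwartz functions. There is an exact sequence
$$
0\longrightarrow\cJ\longrightarrow\widetilde\Sigma\longrightarrow\Sigma\longrightarrow0,
$$
in which $\cJ$ consists of the pairs with Schwartz components $f^M$ and $G$. Excision functions split this sequence linearly and give $\widetilde\Sigma$ a Fr\'echet topology. The algebra $\mathcal C=C^\infty(M)\oplus C^\infty(X)$ is contained in $\widetilde\Sigma$.

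\paragraph{Quantization.}
Take a finite partition of unity $\{\phi_j\}$ subordinate to coordinate charts, and cutoff functions $\phi'_j$ in these charts equal to $1$ near the supports of the $\phi_j$. For $f\in\widetilde\Sigma$ and $0<\hbar\le1$ put
$$
Q_\hbar(f)=\sum_j\phi_j\Bigl(\bigl(f^M(x,-i\hbar\partial_x)_+\oplus0\bigr)+\kappa_\hbar^{-1}G(x',-i\hbar\partial_{x'})\kappa_\hbar\Bigr)\phi'_j .
$$
This operator lies in $\Psi$, and its symbol is the image of $f$ in $\Sigma$. If $f\in\mathcal C$, then $Q_\hbar(f)=f$.

\begin{lemma}\label{lem-Q}
The space $\widetilde\Sigma$ is an algebra on which diffeomorphisms of $M$ act, and $\sup_\hbar\|Q_\hbar(f)\|$ is a continuous seminorm on it. As $\hbar\to0$,
$$
\|Q_\hbar(f)Q_\hbar(f')-Q_\hbar(ff')\|\to0,\qquad \|T_gQ_\hbar(f)T_g^{-1}-Q_\hbar(g(f))\|\to0 .
$$
\end{lemma}
\begin{proof}
The functions $f^M(x,\xi/|\tau|)$ and $\kappa_{|\tau|}G(x,\xi'/|\tau|)\kappa_{|\tau|}^{-1}$ are homogeneous in the covariables and $\tau$ jointly. They differ from the components of the image of $f$ in $\Sigma$ by functions flat at $\tau=0$. So $\widetilde\Sigma$ is the algebra of those parameter-dependent principal symbols of order and type zero which are even in $\tau$ and constant in $\tau$ to infinite order at $\tau=0$. Moreover, $Q_{1/\tau}(f)$ is an operator with this parameter-dependent symbol. We use the standard properties of the parameter-dependent calculus~\cite{ScSc,Gru}: principal symbols are multiplicative and invariantly defined, operators of order and type zero are uniformly bounded on $H$ by seminorms of their symbols, and their norm tends to zero as $\tau\to\infty$ if the principal symbol vanishes. These are the assertions of the lemma.
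\end{proof}

\section{$\Gamma$-Boutet de Monvel operators. Localized indices}

\paragraph{Smooth crossed products.}
Let a discrete group $\Gamma$ act on $M$ by diffeomorphisms. Using a fixed finite atlas, put
$$
w_l(g)=2+\|g\|_{C^l}+\|g^{-1}\|_{C^l}.
$$
A quantity depending on $g_0,\dots,g_k\in\Gamma$ is called \emph{moderate} if it is bounded by a power of $w_l(g_0)\cdots w_l(g_k)$ for some $l$. By the chain rule, $w_l(g_0\cdots g_k)$ is moderate. An action on a Fr\'echet algebra $\cA$ is moderate if every seminorm of $g(f)$ is at most a moderate multiple of some seminorm of $f$. The chain rule also shows that the actions on $\mathcal C$, $\Sigma$, $\widetilde\Sigma$ and $\cJ$ are moderate.

For a moderate action, the \emph{smooth crossed product} $\cA\rtimes\Gamma$ is the algebra of sums $\sum_gf_gU_g$ such that
$$
\sum_gw_l(g)^l\,\|f_g\|<\infty\quad\text{for all $l$ and all continuous seminorms on $\cA$}.
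$$
The product is $fU_g\cdot f'U_{g'}=f\,g(f')U_{gg'}$. This algebra contains all finite sums. For an isometric action the weights are bounded, so it consists of all absolutely summable families. In particular, it contains the crossed product used in~\cite{BS}. The unweighted Banach crossed product of a $C^*$-algebra $\cA$ is denoted by $\ell^1(\Gamma,\cA)$.

\begin{definition}\label{def-ell}
A \emph{$\Gamma$-Boutet de Monvel operator} is a triple $(\cD,\cP_1,\cP_2)$, where $\cP_1,\cP_2$ are idempotent matrices over $\mathcal C\rtimes\Gamma$ and $\cD=\cP_2\cD\cP_1$ is a matrix over $\ell^1(\Gamma,\overline\Psi)$. It is \emph{$\ell^1$-elliptic} if there is a matrix $\rho=\cP_1\rho\cP_2$ over $\ell^1(\Gamma,\overline\Sigma)$ such that
$$
\rho\,\sigma(\cD)=\cP_1,\qquad\sigma(\cD)\rho=\cP_2 .
$$
It is \emph{elliptic} if, in addition, the entries of the symbol $\sigma(\cD)$ and of $\rho$ lie in $\Sigma\rtimes\Gamma$.
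\end{definition}

Replacing $U_g$ by $T_g$, we obtain an operator from the range of $\cP_1$ to the range of $\cP_2$. In the $\ell^1$-elliptic case it is Fredholm, since a lift $\cR=\cP_1\cR\cP_2$ of $\rho$ inverts it modulo $\cK$. Its index is denoted by $\ind\cD$. Adding the identity operator on the range of $1-\cP_2$, we may and do assume that $\cP_2$ is a unit matrix.

\paragraph{Localized indices.}
Given $a=\cP_2a\cP_1$ and $r=\cP_1r\cP_2$, put $S_1=\cP_1-ra$, $S_2=\cP_2-ar$ and
\begin{equation}\label{eq-idem}
p(a,r)=\begin{pmatrix}S_1^2&S_1(1+S_1)r\\ aS_1&\cP_2-S_2^2\end{pmatrix},\qquad
p_0=\begin{pmatrix}0&0\\0&\cP_2\end{pmatrix}.
\end{equation}
Both matrices are idempotent. The entries of $p(\cD,\cR)-p_0$ lie in $\ell^1(\Gamma,\cK)$. The map $\{K_g\}\mapsto\{K_gT_g\}$ identifies this algebra with the crossed product for the trivial action, which is the closure of an increasing union of matrix algebras over $\ell^1(\Gamma)$. We obtain a class
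$$
\Ind\cD=[p(\cD,\cR)]-[p_0]\in K_0(\ell^1(\Gamma,\cK))=K_0(\ell^1(\Gamma)).
$$
A linear homotopy shows that it does not depend on the lifts $\cD,\cR$ of $\sigma(\cD),\rho$.

For a conjugacy class $c\subset\Gamma$, let $\tau_c$ be the trace on $\ell^1(\Gamma)$ given by summation over $c$. If an idempotent differs from $p_0$ by a family $\{K_g\}$ which is summable in the trace norm, then the value of $\tau_c$ on the difference of their classes is $\sum_{\gamma\in c}\Tr(K_\gamma T_\gamma)$. We denote this sum by $\tau_c(\{K_g\})$ as well. The \emph{localized index} is
$$
\ind_c\cD=\tau_c(\Ind\cD).
$$
The sum of all $\tau_c$ is the trivial character of $\Gamma$. It corresponds to the homomorphism $\{K_g\}\mapsto\sum K_gT_g\in\cK$, which takes $\Ind\cD$ to the Fredholm index. Therefore
\begin{equation}\label{eq-sum}
\ind\cD=\sum_c\ind_c\cD ,
\end{equation}
and the series converges absolutely. We shall use the following result.

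\begin{theorem}[$\ell^1$-Bass conjecture, \cite{OAI}]\label{th-bass}
For every discrete group $\Gamma$ and every $x\in K_0(\ell^1(\Gamma))$, the number $\tau_c(x)$ is nonzero for only finitely many classes $c$, and these classes consist of elements of finite order.
\end{theorem}

For amenable groups, and for countable groups whose Bost assembly map is rationally surjective, this is due to Berrick, Chatterji and Mislin~\cite{BCM}.

\section{Differential forms on simplices and cyclic cocycles}

For $k\ge0$ let
$$
C_k=\{\theta\in\R^{k+1}:\theta_0\le\dots\le\theta_k\le\theta_0+1\},\qquad t_j=\theta_{j+1}-\theta_j,\quad\theta_{k+1}=\theta_0+1.
$$
Let $\iota$ be the contraction with the generator $\sum\partial/\partial\theta_j$ of translations. The simplex $\Delta^k=C_k\cap\{\theta_0=0\}$ is oriented by $d\theta_1\cdots d\theta_k$.

\begin{definition}
A \emph{compatible system} on an algebra $\cA$ assigns to elements $a_0,\dots,a_k$ of its unitization, multilinearly, a translation invariant differential form $\omega(a_0,\dots,a_k)$ on $C_k$ with the following properties.
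\begin{enumerate}
\item Its restriction to the face $\theta_j=\theta_{j+1}$, $j<k$, is $\omega(a_0,\dots,a_ja_{j+1},\dots,a_k)$.
\item It is the pullback of $\omega(a_1,\dots,a_k,a_0)$ under $\theta\mapsto(\theta_1,\dots,\theta_k,\theta_0+1)$.
\item If $a_j=1$ and $k>0$, it is the pullback of the form with $a_j$ omitted under the map which omits $\theta_j$. Also, $\omega(1)=0$.
\end{enumerate}
\end{definition}

Such a system defines normalized cochains $\Phi[\omega]_k(a_0,\dots,a_k)=\int_{\Delta^k}\omega(a_0,\dots,a_k)$. Let $\mathsf b$ and $\mathsf B$ be the Hochschild and Connes coboundaries.

\begin{lemma}\label{lem-cyc}
We have $\Phi[(d+\iota)\omega]=(\mathsf B-\mathsf b)\Phi[\omega]$.
\end{lemma}
\begin{proof}
The face $t_j=0$ enters $\partial\Delta^k$ with the sign $-(-1)^j$. So Stokes' formula and properties 1 and~2 give $\Phi[d\omega]=-\mathsf b\Phi[\omega]$. Next,
$$
(\mathsf B\Phi[\omega])(a_0,\dots,a_k)=\sum_j(-1)^{jk}\,\Phi[\omega](1,a_j,\dots,a_k,a_0,\dots,a_{j-1}).
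$$
By properties 2 and~3, the $j$th summand is the integral of $\omega(a_0,\dots,a_k)$ over the part of $C_k/\mathbb Z$ where $[\theta_{j-1},\theta_j]$ contains an integer (here $\theta_{-1}=\theta_k-1$). These parts tile $C_k/\mathbb Z$. By translation invariance, the integral over $C_k/\mathbb Z$ equals $\int_{\Delta^k}\iota\omega$.
\end{proof}

Let $p$ be an idempotent matrix over the unitization of $\cA$, with scalar part $p_0$. For a cochain $\Phi$ with finitely many components, extended to matrices by the matrix trace, put
\begin{equation}\label{eq-pair}
\langle\Phi,p\rangle=\Phi_0(p-p_0)+\sum_{l\ge1}\frac{(2l)!}{l!}\,\Phi_{2l}\bigl(p-\tfrac12,p,\dots,p\bigr).
\end{equation}
This is the usual pairing with the Chern character~\cite{GeSz}, with signs adapted to $\mathsf B-\mathsf b$. It vanishes if $\Phi=(\mathsf B-\mathsf b)\Phi'$ and $\Phi'$ has finitely many components.

\section{Chern character of elliptic symbols}

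\paragraph{Connections on the fixed point sets.}
Fix a connection $\nabla$ on $TM$ whose restriction to $X$ preserves $TX$, and an inward vector field $\nu$ along $X$. Such pairs form a convex set on which $\Gamma$ acts.

Let $c$ be a class of elements of finite order. Given $g_0,\dots,g_k$ with $\gamma=g_0\cdots g_k\in c$, put $h_{-1}=1$, $h_j=g_0\cdots g_j$ and
\begin{equation}\label{eq-data}
(\nabla^\theta,\nu^\theta)=\frac1{\ord\gamma}\sum_{l=1}^{\ord\gamma}\ \sum_{j=0}^kt_j\,(\gamma^lh_j)_*(\nabla,\nu),\qquad\theta\in C_k .
\end{equation}
This pair is $\gamma$-invariant. If the action is isometric, we also allow classes of elements of infinite order. For them we take $(\nabla^\theta,\nu^\theta)$ to be a fixed $\Gamma$-invariant pair, obtained by averaging over the isometry group. The classes of these two kinds are called \emph{admissible}. We regard $\nabla^\theta$ as one connection over $M\times C_k$, trivial in the directions of $C_k$.

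The fixed point set $M^\gamma$ is a manifold with boundary $X^\gamma$. Its dimension, which may depend on the component, is denoted by $m$. Over $M^\gamma$ we have a parallel $\gamma$-invariant decomposition $V=E\oplus N$ with $E=TM^\gamma$. Over $X^\gamma$ we have $N\subset V_0$ and $\nu^\theta\in E$. We identify $T^*M^\gamma$ and $T^*X^\gamma$ with the annihilators of $N$.

\begin{lemma}\label{lem-geom}
Let $\gamma$ range over an admissible class. Then $M^\gamma$ is covered by a moderate number of charts in which $\gamma$ is orthogonal. The charts, their inverses and suitable cutoff functions in them have moderate $C^l$-norms. The function $\dist(y,\gamma y)^{-1}$ is moderate on the set where the cutoff functions do not sum to~$1$.
\end{lemma}
\begin{proof}
In the isometric case we transport one such cover by conjugating isometries. Otherwise $\ord\gamma$ is fixed. Average a Riemannian metric, and an extension of $\nu$ to $M$, over the powers of $\gamma$. The averages have moderate $C^l$-norms. The averaged metric and the normal component of the averaged field are bounded below. By the standard estimates for ordinary differential equations, there is an $\varepsilon$ with $1/\varepsilon$ moderate such that the following holds. The flow of the field gives a collar of width $\varepsilon$ in which $\gamma=\gamma|_X\times\mathrm{id}$. On $X$, and outside half of the collar, normal coordinates exist on balls of radius $\varepsilon^2$. All these coordinates have moderate bounds.

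In normal coordinates centered at a fixed point, $\gamma$ is orthogonal. If $\dist(y,\gamma y)\le\varepsilon^4$ and $\varepsilon$ is small enough, the center of mass of the orbit of $y$ (taken in $X$ if $y$ is in the collar) gives a fixed point within $\varepsilon^3$ of $y$. It remains to center the charts at the points of maximal $\varepsilon^3$-separated sets of fixed points.
\end{proof}

\paragraph{Regularized trace.}
In the next lemma $y$ is the coordinate on $\R_+$, and it acts by zero on $\CC$. The trace means the integral of the kernel over the diagonal.

\begin{lemma}\label{lem-fp}
Let each of $W_0,\dots,W_l$ be the sum of a Green part and of an operator on $\R_+$ whose kernel $k_j(y,y')$ is polynomial in $y$ and Schwartz in $y-y'$. Let $\tau_j\ge0$ and $\sum\tau_j=1$. Then for $\zeta>0$
$$
\Tr\bigl(W_0e^{-\tau_0\zeta y}\cdots W_le^{-\tau_l\zeta y}\bigr)=\int_0^\infty e^{-\zeta y}\mu(y)\,dy+R(\zeta),
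$$
where $R$ is smooth for $\zeta\ge0$ and $\mu$ is the polynomial
$$
\mu(y)=\int_{\R^{l+1}}\delta(\bar y-y)\,k_0(y_l,y_0)k_1(y_0,y_1)\cdots k_l(y_{l-1},y_l)\,dy_0\cdots dy_l,\qquad\bar y=\sum\tau_jy_j .
$$
Both depend smoothly on the $\tau_j$ and continuously on the $W_j$.
\end{lemma}
\begin{proof}
The trace is the integral of $e^{-\zeta\bar y}$ times the product of the kernels. A term containing a Green part decays rapidly in all variables and contributes to $R$. In the remaining term we enlarge the domain $\R_+^{l+1}$ to $\{\bar y\ge0\}$. On the added set some $y_j$ is negative, so $0\le\bar y\le\max|y_j-y_{j'}|$, and the integrand again decays rapidly. Finally, we take $\bar y$ and the differences $y_j-y_{j-1}$ as coordinates.
\end{proof}

Thus the trace has a Laurent expansion as $\zeta\to0$. We write $\fp$ for the constant term of such an expansion.

\paragraph{Chern forms.}
Consider monomials $a_j=f_jU_{g_j}$ with $f_j\in\cJ$ and $\gamma=g_0\cdots g_k\in c$. Some of the $a_j$, but not all, may instead be equal to $1$. Put $F_j=h_{j-1}(f_j)$, so that $a_0\cdots a_k=F_0\cdots F_kU_\gamma$. The interior Chern form on $T^*M^\gamma\times C_k$ is
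\begin{equation}\label{eq-chM}
\ch_M(a_0,\dots,a_k)=\prod_{j=0}^k\bigl(F_j^M+dF_j^M\,d\theta_j\bigr)\Big|_{T^*M^\gamma}.
\end{equation}

On the boundary we write the $F_j^X$ in the form~\eqref{eq-bsym} using the vector $\nu^\theta$. Over $X^\gamma\times C_k$ let $\nabla^\theta\nu^\theta=\beta+\lambda\nu^\theta$, where $\beta$ is a $1$-form with values in $TX^\gamma$ and $\lambda$ is a scalar $1$-form. Put
\begin{equation}\label{eq-alpha}
\alpha=-i\langle\xi',\beta\rangle v_n-\lambda\bigl(v_n\partial_{v_n}+\tfrac12\bigr),\qquad\Theta=d\alpha+\alpha^2,
\end{equation}
where the operators act by zero on $\CC$. These are a connection form and its curvature on the bundle with fiber $L^2(\R_+)\oplus\CC$ over $T^*X^\gamma\times C_k$. The boundary Chern form is
\begin{equation}\label{eq-chX}
\ch_X(a_0,\dots,a_k)=\fp\Tr\prod_{j=0}^k\Bigl(F_j^X+\bigl(dF_j^X+[\alpha,F_j^X]\bigr)d\theta_j\Bigr)e^{-t_j(\Theta+\zeta v_n)}\Big|_{T^*X^\gamma}.
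\end{equation}
Products are ordered from left to right, and commutators are graded. The exponentials are defined by Duhamel's expansion in $\Theta$, which is finite. The operators $v_n$ and $v_n\partial_{v_n}$ can be commuted through $e^{-\tau\zeta v_n}$ and absorbed into a neighboring symbol. So the finite part exists by Lemma~\ref{lem-fp}.

\paragraph{The idempotent of an elliptic symbol.}
Let $\cD$ be elliptic. Lift $\sigma(\cD)$ and $\rho$ to matrices $a=\cP_2a\cP_1$ and $r=\cP_1r\cP_2$ over $\widetilde\Sigma\rtimes\Gamma$, and put
\begin{equation}\label{eq-p}
p=p(a,r).
\end{equation}
The entries of $p-p_0$ lie in $\cJ\rtimes\Gamma$. The Chern character of $\sigma(\cD)$ is represented by the forms \eqref{eq-chM} and~\eqref{eq-chX} evaluated on the chain which appears in~\eqref{eq-pair}.

\section{Index theorem}

Let $\Omega$ be the curvature of $\nabla^\theta$ over $M^\gamma\times C_k$. The Todd form is
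\begin{equation}\label{eq-td}
\Td_M=\det\nolimits_E\Bigl(\frac{\Omega}{e^{\Omega/2}-e^{-\Omega/2}}\Bigr)\,
\det\nolimits_N\bigl(e^{\Omega/2}-\gamma e^{-\Omega/2}\bigr)^{-1}.
\end{equation}
The form $\Td_X$ on $X^\gamma\times C_k$ is defined in the same way from the induced connection on $TX$. We orient cotangent bundles by $\prod_jd\xi_j\wedge dx^j$. For an admissible class $c$ and monomials as above, set
\begin{equation}\label{eq-Phi}
\Phi^c_k(a_0,\dots,a_k)=\int\limits_{T^*M^\gamma\times\Delta^k}\frac{\ch_M(a_0,\dots,a_k)\Td_M}{(2\pi i)^m}
+\int\limits_{T^*X^\gamma\times\Delta^k}\frac{\ch_X(a_0,\dots,a_k)\Td_X}{(2\pi i)^{m-1}} .
\end{equation}
We set $\Phi_k^c=0$ on monomials with $g_0\cdots g_k\notin c$, and extend $\Phi_k^c$ to $\cJ\rtimes\Gamma$ by summing over $g_0,\dots,g_k$. The data~\eqref{eq-data} have moderate $C^l$-norms, and the inverse of the normal component of $\nu^\theta$ is moderate. By Lemma~\ref{lem-geom}, the expression~\eqref{eq-Phi} is therefore at most a moderate multiple of a product of seminorms of the $f_j$. So the sum converges absolutely. We shall see that $\Phi^c$ is a cocycle and that $\Phi_k^c=0$ for $k>2n$.

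\begin{theorem}\label{th-main}
Let an arbitrary discrete group $\Gamma$ act by diffeomorphisms on a compact manifold with boundary. Let $\cD$ be elliptic in the sense of Definition~\ref{def-ell}, and let $p$ be the idempotent~\eqref{eq-p}.
\begin{enumerate}
\item[(a)] For every admissible class $c$, in particular for every class of elements of finite order,
\begin{equation}\label{eq-local}
\ind_c\cD=\langle\Phi^c,p\rangle=\Phi^c_0(p-p_0)+\sum_{l=1}^n\frac{(2l)!}{l!}\,\Phi^c_{2l}\bigl(p-\tfrac12,p,\dots,p\bigr).
\end{equation}
\item[(b)] The Fredholm index is
\begin{equation}\label{eq-index}
\ind\cD=\sum_c\langle\Phi^c,p\rangle ,
\end{equation}
where $c$ runs over the conjugacy classes of elements of finite order. Only finitely many summands are nonzero.
\end{enumerate}
\end{theorem}

For a torsion-free group only the class of the identity remains. For isometric actions the integration over simplices can be carried out. If $\omega$ is an element of a crossed product, we write $\omega(\gamma)$ for its coefficient at $U_\gamma$.

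\begin{corollary}\label{cor-iso}
Let an arbitrary discrete group act isometrically. Take the Levi-Civita connection and the unit normal of an invariant metric which is a product near $X$. For an elliptic $\cD$, put $\omega=p-p_0+(p-\frac12)(e^{-dp\,dp}-1)$. Then
$$
\ind\cD=\sum_c\sum_{\gamma\in c}\left(\int_{T^*M^\gamma}\frac{\tr\omega^M(\gamma)\,\Td_M}{(2\pi i)^m}+\int_{T^*X^\gamma}\frac{\tr'\omega^X(\gamma)\,\Td_X}{(2\pi i)^{m-1}}\right).
$$
The inner sum vanishes for every class of elements of infinite order, and for all but finitely many of the other classes.
\end{corollary}

In this case $\Td_M$ is the form $\Td(TM^\gamma\otimes\CC)\ch^\gamma\Lambda(N\otimes\CC)^{-1}$ with the factors $2\pi i$ taken out. So the corollary is a formula of the same shape as that of~\cite{BS}, with no growth condition and with finitely many classes contributing.

\section{Semiclassical operators}

\paragraph{The algebra $\cG$.}
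Let $\mathcal O$ be the Fr\'echet space of families $K=(K_\hbar)_{0<\hbar\le1}$ of operators on $H$ whose kernels on $Y\times Y'$, for $Y,Y'\in\{M,X\}$, are smooth and satisfy
$$
|(\hbar\partial)^\mu K_\hbar(x,y)|\le C_{\mu,l}\,\hbar^{-(\dim Y+\dim Y')/2}\bigl(1+\dist(x,y)/\hbar\bigr)^{-l}
$$
for all $\mu$ and $l$. This is an algebra with a moderate action of $\Gamma$. By Schur's test, the norms $\|K_\hbar\|$ are bounded. Since the trace norm is dominated by a $C^l$-norm of the kernel, it is $O(\hbar^{-L_0})$, where $L_0$ depends only on $n$.

Let $\cG\subset\mathcal O$ consist of the families for which there exist $f_0,f_1,\ldots\in\cJ$ with
$$
K-\sum_{l<L}\hbar^lQ_\hbar(f_l)\in\hbar^L\mathcal O\quad\text{for all }L.
$$
The $f_l$ are determined by $K$, because $f_0$ is recovered as a limit of rescaled kernels. We call $f_0$ the \emph{leading symbol}. The topology of $\cG$ is given by the seminorms of the $f_l$ and of the remainders.

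\begin{lemma}\label{lem-G}
The space $\cG$ is a Fr\'echet algebra with a moderate action. The leading symbol is an equivariant homomorphism $\cG\to\cJ$ with kernel $\hbar\cG$.
\end{lemma}
\begin{proof}
In a chart, the kernel of $Q_\hbar(f)$ on $M\times M$ has an expansion in powers of $\hbar$ with \emph{interior} and \emph{Green} terms
$$
\hbar^{-n}k\Bigl(x,\frac{x-y}\hbar\Bigr)\quad\text{and}\quad\hbar^{-n}k'\Bigl(x',\frac{x'-y'}\hbar,\frac{x_n}\hbar,\frac{y_n}\hbar\Bigr),
$$
where $k$ and $k'$ are Schwartz in the rescaled variables. The other three blocks contain only Green terms, with fewer normal variables. It suffices to obtain such local expansions for $Q_\hbar(f)Q_\hbar(f')$ and $T_gQ_\hbar(f)T_g^{-1}$. Indeed, their leading terms are $ff'$ and $g(f)$, and we can subtract the quantization of the leading term and iterate.

In a product, write the intermediate point as $z=x-\hbar u$ and apply Taylor's formula in $\hbar$. If one factor is a Green term, so are all the resulting terms. For two interior terms, write the integral over $z_n>0$ as the integral over all $z_n$ minus the integral over $z_n<0$. The first gives interior terms. In the second $x_n+y_n\le|x-z|+|z-y|$. So it decays rapidly in $x_n/\hbar$ and $y_n/\hbar$, and Taylor's formula at $x_n=0$ turns it into a series of Green terms.

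For a diffeomorphism $g$ we apply Taylor's formula to $(gx-gy)/\hbar$, $(gx)_n/\hbar$ and $(gy)_n/\hbar$ as functions of the rescaled variables. We do this where $|x-y|$, or $|x-y|+x_n+y_n$ for Green terms, is less than $w_2(g)^{-C}$, with $C$ large. There $g$ is close to its linear part, so the remainders are Schwartz with moderate seminorms. Outside this region the kernel and all terms of the expansion lie in $\hbar^L\mathcal O$, again with moderate seminorms.
\end{proof}

\begin{lemma}\label{lem-exp}
Let $c$ be admissible and $K\in\cG\rtimes\Gamma$. For $\gamma\in c$, the function $\Tr(K_\gamma T_\gamma)$ has an asymptotic expansion in $\hbar^{-n}\CC[[\hbar]]$. The sum of these expansions is an asymptotic expansion of $\tau_c(K_\hbar)$.
\end{lemma}
\begin{proof}
Use the cutoff functions of Lemma~\ref{lem-geom}. In each chart rescale by $\hbar$ the coordinates normal to $M^\gamma$, and in Green terms also $x_n$, and apply Taylor's formula. The rest of $M$ contributes $O(\hbar^\infty)$. All coefficients and remainders are bounded by moderate multiples of seminorms of $K_\gamma$. Hence they can be summed over $\gamma$.
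\end{proof}

\paragraph{Jets.}
Let $\exp^\theta$ be the exponential map of $\nabla^\theta$. For an interior point $x$, pull the half-density kernel of $K\in\cG$ back by
\begin{equation}\label{eq-chart}
V\ni v\longmapsto y=\exp^\theta_x(\hbar v)
\end{equation}
and expand in $\hbar$. We obtain a formal power series $\widehat K^M$ of operators on $V$, with kernels $k(v,u)$ polynomial in $v$ and Schwartz in $v-u$. It extends smoothly to $x\in X$.

For $x\in X$ the map~\eqref{eq-chart} takes $V_0$ to $X$. The same procedure gives a series $\widehat K^X$ of operators on $V_+\sqcup V_0$. It is the truncation of $\widehat K^M$ plus a series of Green terms which are polynomial in $v'$. Both maps $K\mapsto\widehat K$ are homomorphisms, since they are expansions of a change of variables. Their constant terms are the two components of the leading symbol.

Consider the trivial bundle with fiber $M\ni y$ over $M\times C_k\ni(x,\theta)$. Write its trivial connection in the fiber coordinate $v$ given by~\eqref{eq-chart}, and expand in $\hbar$. On half-densities on $V$ this gives a connection
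\begin{equation}\label{eq-flat}
D=\nabla^\theta+A,\qquad D^2=0,\qquad[D,\widehat K]=0 .
\end{equation}
The last equality holds because $K$ does not depend on $(x,\theta)$. Here $A$ is a $1$-form whose values are series of polynomial vector fields. Its $dx$-part is $-\hbar^{-1}\sum dx^j\partial_{v^j}+O(1)$. Its $d\theta$-part is $O(\hbar)$, since the $1$-jet of $\exp_x^\theta$ does not depend on $\theta$. Over $X$ the vector fields are tangent to $V_0$, and over $M^\gamma$ they commute with $\gamma$. Polynomials and such vector fields preserve the above classes of kernels under left and right multiplication, because integration by parts gives no boundary terms.

\section{A homotopy of cyclic cocycles}

In this section $c$ is an admissible class. We consider monomials $a_j=K_jU_{g_j}$ with $K_j\in\cG$, or $a_j=1$, such that $\gamma=g_0\cdots g_k\in c$. We write $\widehat F_j$ for the jet of $h_{j-1}(K_j)$.

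\paragraph{The integrand.}
We work over $M^\gamma\times C_k\times[0,1]$ and denote the last coordinate by $s$. Take a local frame of $V=E\oplus N$ in which $\gamma$ is constant, and let $v^1,\dots,v^m$ be the coordinates on $E$. Adjoin to the differential forms odd variables $\psi_1,\dots,\psi_m$ and formal even variables $\eta_j=d\psi_j$. We let $\psi$ transform as a covector, so that the operator $\psi v=\sum\psi_jv^j$ does not depend on the frame. Put
\begin{equation}\label{eq-B}
\nabla_s=\nabla^\theta+sA,\qquad\BB=\nabla_s+\psi v,\qquad
\FF=\BB^2=\eta v+\nabla_s^2+\sum_j[\nabla_s,v^j]\psi_j,
\end{equation}
where the connections include the differential in $s$. Define
\begin{equation}\label{eq-Pi}
\Pi=\prod_{j=0}^k\bigl(\widehat F_j+[\BB,\widehat F_j]\,d\theta_j\bigr)e^{-t_j\FF}.
\end{equation}
The difference $\FF-\eta v$ is nilpotent. So $e^{-t\FF}$ is $e^{-t\eta v}$ times a series in $\hbar$ of differential operators with coefficients polynomial in $t$, $\eta$ and $v$.

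We use~\eqref{eq-Pi} with interior jets over $M^\gamma$, and with boundary jets over $X^\gamma$. The results are denoted by $\Pi^M$ and $\Pi^X$. In the second case the frame of $E$ consists of a frame of $TX^\gamma$ and the vector $\nu^\theta$. Then $v^m=v_n$, and we treat $\eta_m=\zeta$ as a positive real variable.

\paragraph{Traces.}
Let $f(\eta,v)$ be a polynomial in $v\in E$ whose coefficients are formal series in $\eta$. Put
$$
I\bigl(fe^{-\eta v}\bigr)=\bigl(e^{\partial_\eta\cdot\partial_v}f\bigr)(0,0).
$$
If $f$ does not depend on $\eta$, this is $f(0)$. From $e^{\partial_\eta\cdot\partial_v}\eta_j=(\eta_j+\partial_{v^j})e^{\partial_\eta\cdot\partial_v}$ and the symmetric identity, we see that $I$ annihilates all derivatives of $fe^{-\eta v}$ in $v$ and $\eta$. Hence $I$ is invariant under translations of $v$ and under nilpotent translations of $\eta$. It also obeys the usual change of variables formula for linear maps of $v$ which differ from the identity by forms of positive degree.

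Let $W$ be a product such as $\Pi^M$. It contains at least one jet, and exponentials $e^{-\tau_j\eta v}$ with $\sum\tau_j=1$. To define $\tr_\gamma W$, restrict the kernel of $WT_\gamma$ to the diagonal, integrate over $N$, and apply $I$. The integral converges because $1-\gamma$ is invertible on $N$. For a product such as $\Pi^X$ we apply $I$ only in $v^1,\dots,v^{m-1}$, integrate over $N$ and over $v_n>0$, and add the contribution of the block acting on $V_0$. The result is a function of $\zeta$.

\begin{lemma}\label{lem-tr}
\begin{enumerate}
\item In both cases $\tr_\gamma(W_1W_2)=(-1)^{\deg W_1\deg W_2}\tr_\gamma(W_2\,T_\gamma W_1T_\gamma^{-1})$.
\item Under a change of frame, the coefficient of $\psi_1\cdots\psi_m$ in $\tr_\gamma\Pi^M$ is multiplied by the sign of the determinant on $E$. The same holds for the coefficient of $\psi_1\cdots\psi_{m-1}$ in $\tr_\gamma\Pi^X$.
\item The function $\tr_\gamma\Pi^X$ has a Laurent expansion as $\zeta\to0$. Its residue is the restriction of $\tr_\gamma\Pi^M$ to $X^\gamma$.
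\end{enumerate}
\end{lemma}
\begin{proof}
1. Both sides are obtained from $W_1(v,u)W_2(u,\gamma v)$. In the variables to which $I$ is applied, we integrate over $u-v$ and apply $I$ either in $v$ or in $u$. The results agree by translation invariance. The integrals in the other variables converge absolutely. If one factor is a differential operator, we integrate by parts.

2. The functional $I$ is invariant under contragredient linear changes of $v$ and $\eta$. The differential of the transition matrix adds to $\eta=d\psi$ a nilpotent term, which does not affect $I$. The diagonal of a kernel is a density, so it is multiplied by the modulus of the determinant. The top coefficient in $\psi$ is divided by the determinant.

3. After Duhamel's expansion and integration in the other variables, $\tr_\gamma\Pi^X$ is a combination of the traces in Lemma~\ref{lem-fp}, multiplied by powers $\zeta^l$. The residue of such a term is $\mu^{(l)}(0)$. By translation invariance, the corresponding term of $\tr_\gamma\Pi^M$ is $I(\zeta^l\mu(y)e^{-\zeta y})$, which is also $\mu^{(l)}(0)$.
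\end{proof}

By part~2, the following forms on $C_k\times[0,1]$ are well defined:
$$
\omega_M=\int_{M^\gamma}\tr_\gamma\Pi^M,\qquad\omega_X=\fp\int_{X^\gamma}\tr_\gamma\Pi^X\big|_{\psi_m=0},\qquad\omega(a_0,\dots,a_k)=\omega_M+\omega_X .
$$
Here integration means that, in a coordinate frame, we take the coefficient of $\prod_j(dx^j\psi_j)$ and integrate it with respect to Lebesgue measure in $x$. The product is over $j\le m$ for $M^\gamma$ and over $j<m$ for $X^\gamma$. We put $\omega=0$ if $g_0\cdots g_k\notin c$ or if all $a_j$ are equal to~$1$.

Every factor $\hbar^{-1}$ is accompanied by a differential $dx$, so $\omega$ has coefficients in $\hbar^{-n}\CC[[\hbar]]$. Each power of $\hbar$ involves finitely many derivatives of the data~\eqref{eq-data}. By Lemma~\ref{lem-geom}, its coefficient is bounded, with its derivatives, by moderate multiples of products of seminorms of the $K_j$. So $\omega$ extends to $\cG\rtimes\Gamma$.

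\begin{prop}\label{prop-closed}
The forms $\omega$ constitute a compatible system on $\cG\rtimes\Gamma$, and $(d+\iota)\omega=0$. They are $O(\hbar)$ in degrees greater than $4n$ in the $d\theta_j$. At $s=0$ they contain no negative powers of $\hbar$, and they are $O(\hbar)$ in degrees greater than $2n$.
\end{prop}
\begin{proof}
1. \emph{Compatibility.} On the face $t_j=0$ the data~\eqref{eq-data} become those of the tuple in which $g_j,g_{j+1}$ are replaced by their product. The two adjacent factors of~\eqref{eq-Pi} merge by the Leibniz rule. If $a_j=1$, then $h_j=h_{j-1}$ and two exponentials merge. For the tuple $(g_1,\dots,g_k,g_0)$, transport all objects by $g_0$. Then the product of the tuple becomes $\gamma$, the elements $h_j$ become $h_1,\dots,h_k,\gamma h_0$, and the jets become $\widehat F_1,\dots,\widehat F_k,T_\gamma\widehat F_0T_\gamma^{-1}$. The data~\eqref{eq-data} do not change, because of the averaging over $\gamma$. So Lemma~\ref{lem-tr}(1) gives the cyclic property.

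2. \emph{A local identity.} Locally $\BB$ is $d$ plus an operator-valued form commuting with $T_\gamma$. Hence $\tr_\gamma d\Pi=\tr_\gamma[\BB,\Pi]$. We have
$$
\bigl[\BB,\widehat F_j+[\BB,\widehat F_j]d\theta_j\bigr]=[\BB,\widehat F_j]+[\FF,\widehat F_j]\,d\theta_j,\qquad
[\BB,e^{-t_j\FF}]=(d\theta_j-d\theta_{j+1})\FF e^{-t_j\FF}.
$$
Under the trace, the terms from the second formula cancel the terms $[\FF,\widehat F_j]d\theta_j$. The forms $\FF$ and $[\BB,\widehat F_j]$ depend on $\theta$ only through $t_0,\dots,t_k$, so $\iota$ annihilates them. Thus $\iota$ takes the $j$th factor of $\Pi$ to $-[\BB,\widehat F_j]e^{-t_j\FF}$, which cancels the remaining terms. We obtain
\begin{equation}\label{eq-loc}
\tr_\gamma(d+\iota)\Pi=0,\qquad\text{where }d=d_x+d_{\theta,s}+\sum_j\eta_j\partial_{\psi_j}.
\end{equation}

3. \emph{Integration.} Take coordinates on $M^\gamma$ with $x^m\ge0$. Let $\varkappa$ be the coefficient of $\prod_{j<m}(dx^j\psi_j)\,\psi_m$ in $\tr_\gamma\Pi^M$, written to the right of this monomial. Let $\varkappa^X(\zeta)$ be the same coefficient in $\tr_\gamma\Pi^X$. We integrate~\eqref{eq-loc} over $M^\gamma$. The terms $\eta_j\partial_{\psi_j}$ do not contribute to the top degree in $\psi$, and $d_x$ contributes $-\int_{X^\gamma}\varkappa$ by Stokes' formula. Over the closed manifold $X^\gamma$ the term $d_x$ gives zero, but $\zeta\partial_{\psi_m}$ survives. Hence
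$$
(d+\iota)\omega_M=\int_{X^\gamma}\varkappa,\qquad(d+\iota)\omega_X=-\fp\int_{X^\gamma}\zeta\varkappa^X(\zeta).
$$
The right-hand sides cancel by Lemma~\ref{lem-tr}(3).

4. \emph{Degrees.} Give $\hbar,dx,\psi,d\theta$ the weights $2,3,1,-1$, and all other variables weight zero. Then all terms of $A$ have weight at least $1$. The curvature $(\nabla^\theta)^2$ has no $d\theta\,d\theta$-component. By~\eqref{eq-flat},
$$
\nabla_s^2=(1-s)(\nabla^\theta)^2+(s^2-s)A^2+ds\,A,\qquad[\nabla_s,\widehat F_j]=(s-1)[A,\widehat F_j].
$$
Also, $[\nabla_s,v^j]$ has weight at least $-1$. So all terms of $\Pi$ have nonnegative weight. A term of $\omega$ which has degree $k$ in $d\theta$ and contains $\hbar^l$ therefore satisfies $k\le2l+4m$. At $s=0$ the form $A$ does not occur in $\BB$. Modulo $\hbar$, every $d\theta$ is then accompanied by a $dx$ or a $\psi$, so $k\le2m$.
\end{proof}

Write $\omega=\omega^s+ds\,\dot\omega^s$, where $\omega^s$ and $\dot\omega^s$ do not contain $ds$. The proposition gives $(d+\iota)\omega^s=0$ and $\partial_s\omega^s=(d+\iota)\dot\omega^s$ on $C_k$. By Lemma~\ref{lem-cyc}, the $\Phi[\omega^s]$ are cocycles and
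\begin{equation}\label{eq-trans}
\Phi[\omega^1]-\Phi[\omega^0]=(\mathsf B-\mathsf b)\int_0^1\Phi[\dot\omega^s]\,ds .
\end{equation}
Modulo $\hbar$, all these cochains have finitely many components. We now compute the two ends of the homotopy.

\paragraph{The end $s=1$.}

\begin{prop}\label{prop-one}
We have $\Phi[\omega^1]_k=0$ for $k>0$, and $\Phi[\omega^1]_0(K)$ is the asymptotic expansion of $\tau_c(K_\hbar)$.
\end{prop}
\begin{proof}
At $s=1$, formulas~\eqref{eq-flat} give $\FF=\eta v+\sum[D,v^j]\psi_j$ and $[\BB,\widehat F]=\sum\psi_j[v^j,\widehat F]$. So in every term of $\Pi$ the total degree in $dx$ and $d\theta$ equals the degree in $\psi$. The integration selects terms with equal degrees in $dx$ and $\psi$. These contain no $d\theta$, which proves the first assertion.

Let $k=0$. The summands of $\FF$ commute, so $I$ is evaluation at zero. Hence $\omega_M$ is the integral, over the total space of $N$, of the diagonal of the kernel of $\widehat K_\gamma^MT_\gamma$, multiplied by the determinant of the forms $-[D,v^j]$, $j\le m$, with respect to $dx$. By the definition of $D$, the map~\eqref{eq-chart} satisfies $dy=\sum_j(\partial y/\partial v^j)(dv^j-[D,v^j])$, where the sum is over all coordinates on $V$. Thus our integrand is the expansion of the pullback of the interior terms of the diagonal of $K_\gamma T_\gamma$ under the tubular neighborhood map
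$$
N\ni(x,v)\longmapsto\exp^\theta_x(\hbar v).
$$
This map takes $N|_{X^\gamma}$ to $X$. So $\omega_M$ is the contribution of the interior terms to $\Tr(K_\gamma T_\gamma)$.

In the same way, $\omega_X$ is the finite part of the integral of the whole diagonal, multiplied by $e^{-\zeta v_n}$, in the tubular neighborhood $N\oplus\R_+\nu^\theta$ of $X^\gamma$. The interior terms are polynomial in $v_n$, and $\fp\int_0^\infty v_n^le^{-\zeta v_n}dv_n=0$. The Green terms, including the block on $X$, give exactly their contribution to the trace. It remains to sum over $\gamma$ using Lemma~\ref{lem-exp}.
\end{proof}

\paragraph{The end $s=0$.}
An endomorphism $Y$ of $V$ acts on half-densities by $\pi(Y)=-(Yv)\cdot\partial_v-\frac12\tr Y$. So the curvature of $\nabla^\theta$ on half-densities is $\pi(\Omega)$. The Todd form comes from the following calculation.

\begin{lemma}\label{lem-todd}
Let $W_j=W_j(-i\partial_v)$, where each function $W_j(\xi)$ is Schwartz or polynomial and at least one is Schwartz. Let $\tau_j\ge0$ and $\sum\tau_j=1$. Then
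$$
\tr_\gamma\prod_{j=0}^lW_j\,e^{-\tau_j(\pi(\Omega)+\eta v)}=\frac{\Td_M}{(2\pi)^m}\int_{E^*}W_0(\xi)\cdots W_l(\xi)\,d\xi .
$$
The $W_j$ may take values in operators acting in additional variables.
\end{lemma}
\begin{proof}
Write $W_ju(v)=\int k_j(z)u(v-z)\,dz$. The method of characteristics gives
$$
e^{-\tau(\pi(\Omega)+\eta v)}u(v)=e^{\tau\tr\Omega/2}\exp\Bigl(-\eta\int_0^\tau e^{t\Omega}v\,dt\Bigr)u(e^{\tau\Omega}v).
$$
Since $\Omega$ is nilpotent, all substitutions of this kind are finite Taylor sums. Let $v(t)$, $0\le t\le1$, be the path which starts at $v$, jumps by $-z_j$ at time $\tau_0+\dots+\tau_{j-1}$, and satisfies $\dot v=\Omega v$ between the jumps. Put $\bar v=\int_0^1v(t)\,dt$. The diagonal of the kernel of our product, multiplied by $T_\gamma$, is
$$
e^{\tr\Omega/2}\int k_0(z_0)\cdots k_l(z_l)\,e^{-\eta\bar v}\,\delta\bigl(\gamma^{-1}v(1)-v\bigr)\,dz_0\cdots dz_l .
$$
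The integral over $N$ removes the $N$-component of the delta function and gives the factor $\det_N(1-\gamma^{-1}e^\Omega)^{-1}$. On $E$ we have
$$
v(1)-v=\Omega\bar v-\sum_jz_j,\qquad\bar v=\frac{e^\Omega-1}\Omega\,v+(\text{terms independent of }v).
$$
We take $\bar v$ as the new variable in $I$. This gives the factor $\det_E(\Omega/(e^\Omega-1))$, after which $I$ sets $\bar v=0$. What remains is the integral of $k_0(z_0)\cdots k_l(z_l)$ against the delta function of the $E$-component of $\sum z_j$. It equals $(2\pi)^{-m}\int_{E^*}W_0\cdots W_l\,d\xi$. Finally, $\det_N(-\gamma)=1$, since the eigenvalues of $\gamma$ on $N$ are $-1$ or pairs of conjugate numbers of modulus one. Hence the product of $e^{\tr\Omega/2}$ and the two determinants is~\eqref{eq-td}.
\end{proof}

\begin{prop}\label{prop-zero}
Modulo $\hbar$, the cochain $\Phi[\omega^0]$ is the value of $\Phi^c$ on the leading symbols.
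\end{prop}
\begin{proof}
Modulo $\hbar$, the jets $\widehat F_j$ are the translation invariant operators $F_j$ of Sec.~5. Fix a point of $M^\gamma\times C_k$ and a frame in which the connection form vanishes at this point. There
$$
\FF=\pi(\Omega)+\eta v,\qquad[\BB,F_j^M]=d_{x,\theta}F_j^M+i\sum_l\psi_l\,\partial_{\xi_l}F_j^M .
$$
If we put $d\xi_l=i\psi_l$, the second expression restricts on $E^*$ to $dF_j^M$. By Lemma~\ref{lem-todd}, the form $\tr_\gamma\Pi^M$ is the integral over $E^*$ of the coefficients of $(2\pi)^{-m}\ch_M\Td_M$. Since $\prod(d\xi_j\,dx^j)=(-i)^m\prod(dx^j\psi_j)$, we obtain the first term of~\eqref{eq-Phi}.

At a point of $X^\gamma\times C_k$ choose such a frame for $TX$, and complete it by $\nu^\theta$. The connection form on half-densities at this point is $-v_n\,\beta\cdot\partial_{v'}-\lambda(v_n\partial_{v_n}+\frac12)$. After the Fourier transform in $v'$ this is the form $\alpha$ of~\eqref{eq-alpha}. Setting $\psi_m=0$ and $d\xi_l=i\psi_l$ for $l<m$, we get
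$$
\FF=\Bigl(\pi(\Omega|_{TX})+\sum_{l<m}\eta_lv^l\Bigr)+\Theta+\zeta v_n,\qquad[\BB,F_j^X]=dF_j^X+[\alpha,F_j^X].
$$
Expand the exponentials in $\Theta$ by Duhamel's formula. Apply Lemma~\ref{lem-todd} on $V_0$, counting $\Theta$ and the operators $e^{-\tau\zeta v_n}$ among the $W_j$, and sum the expansion again. The result is the second term of~\eqref{eq-Phi}.
\end{proof}

In particular, $\Phi^c$ is a cocycle on $\cJ\rtimes\Gamma$ and has no components of degree greater than $2n$.

\section{Proof of the index theorem}

\begin{proof}[Proof of Theorem~\ref{th-main}]
1. Fix $L>\max(n,L_0)$. The matrix $P=Q_\hbar(p)$ differs from $p_0$ by a matrix over $\cG\rtimes\Gamma$, and $P^2-P$ is divisible by $\hbar$ by Lemma~\ref{lem-G}. Replacing $P$ by $3P^2-2P^3$ preserves the scalar part and the leading symbol, and replaces $P^2-P$ by a multiple of its square. After finitely many steps, $R=P^2-P$ has entries in $\hbar^L\cG\rtimes\Gamma$.

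The cochains in~\eqref{eq-trans} are multilinear over $\CC[\hbar]$ and have poles of order at most $n$. So, modulo $\hbar\CC[[\hbar]]$, they are defined on the quotient by $\hbar^L\cG\rtimes\Gamma$, where $P$ is idempotent. We pair~\eqref{eq-trans} with $P$. Propositions~\ref{prop-one} and~\ref{prop-zero} give
\begin{equation}\label{eq-step1}
\tau_c(P_\hbar-p_0)=\langle\Phi^c,p\rangle+O(\hbar).
\end{equation}

2. For small $\hbar$ the matrix
$$
P'_\hbar=\tfrac12+\bigl(P_\hbar-\tfrac12\bigr)(1+4R_\hbar)^{-1/2}
$$
is an idempotent over $\ell^1(\Gamma,\overline\Psi)$. The sum of the trace norms of the coefficients of $P'_\hbar-P_\hbar$ is $O(\hbar^{L-L_0})$. Hence~\eqref{eq-step1} also holds for $P'_\hbar$.

3. The operators $\cD_\hbar=\cP_2Q_\hbar(a)\cP_1$ and $\cR_\hbar=\cP_1Q_\hbar(r)\cP_2$ have symbols $\sigma(\cD)$ and $\rho$. So $[p(\cD_\hbar,\cR_\hbar)]-[p_0]=\Ind\cD$ for every $\hbar$. By Lemma~\ref{lem-Q} and dominated convergence, the maps $Q_\hbar:\widetilde\Sigma\rtimes\Gamma\to\ell^1(\Gamma,\overline\Psi)$ are uniformly bounded and asymptotically multiplicative. Therefore $p(\cD_\hbar,\cR_\hbar)-Q_\hbar(p)\to0$. We also have $P'_\hbar-Q_\hbar(p)\to0$. Close idempotents of bounded norm define the same class, so $[P'_\hbar]-[p_0]=\Ind\cD$ for small $\hbar$. Thus
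$$
\ind_c\cD=\tau_c(P'_\hbar-p_0)=\langle\Phi^c,p\rangle+O(\hbar).
$$
Letting $\hbar\to0$ proves part~(a).

4. Part~(b) follows from~(a), formula~\eqref{eq-sum} and Theorem~\ref{th-bass} applied to $\Ind\cD$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-iso}]
All classes are admissible, the data do not depend on $\theta$, and $\alpha=0$. The integral of $\prod_{j=1}^{2l}(dp\,d\theta_j)$ over $\Delta^{2l}$ is $(-1)^l(dp)^{2l}/(2l)!$. This gives the interior term.

For boundary symbols $W_j$ we have
$$
\fp\Tr\prod_jW_je^{-t_j\zeta v_n}=\tr'(W_0\cdots W_k)+\frac1{2\pi i}\sum_{j\ge1}\theta_j\int W_0^M\cdots\partial_{\xi_n}W_j^M\cdots W_k^M\,d\xi_n .
$$
This is seen by moving the exponentials to the right and keeping the terms of first order in $\zeta$; the pole is simple. We apply this to $W_0=p-\frac12$ and $W_1=\dots=W_{2l}=dp$. Integration against $\Td_X$, summed over $\gamma\in c$, is a graded trace on the interior symbols. Since $p-\frac12$ anticommutes with $dp$, the $2l$ integrals on the right have equal traces. Their sum is the trace of a $\xi_n$-derivative minus the trace of $\partial_{\xi_n}p\,(dp)^{2l}$. The former vanishes after integration, and the latter vanishes because this form anticommutes with the involution $2p-1$. So only $\tr'$ remains, and the inner sum in the corollary equals $\ind_c\cD$. We conclude by~\eqref{eq-sum} and Theorem~\ref{th-bass}.
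\end{proof}

\section{On the ellipticity condition}

In this section $\cP_1$ and $\cP_2$ are unit matrices of the same size.

\paragraph{Invertibility in the $\ell^1$-crossed product.}
We say that the action has \emph{subexponential derivatives} if $\max_{g\in S^k}w_l(g)=e^{o(k)}$ for every $l$ and every finite set $S\subset\Gamma$. This holds for every isometric action of any group.

\begin{prop}
Suppose that the action has subexponential derivatives. Then an $\ell^1$-elliptic operator whose symbol is a finite sum with coefficients in $\Sigma$ is elliptic. Consequently, every $\ell^1$-elliptic operator can be made elliptic by an arbitrarily small perturbation, which does not change its localized indices.
\end{prop}
\begin{proof}
We first claim that for every seminorm $|\cdot|$ on matrices over $\Sigma$ there are a seminorm $|\cdot|'$ and a constant $C$ such that
\begin{equation}\label{eq-tame}
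|f_1\cdots f_k|\le\bigl(k+1+\max_j|f_j|'\bigr)^C\quad\text{whenever all $f_j$ have $C^*$-norm at most $1$}.
\end{equation}
For interior symbols this follows from the Leibniz rule. In the Laguerre basis, a boundary symbol is a Toeplitz matrix with smooth symbol plus a rapidly decaying matrix~\cite{Gru}. Let $\mathcal N=\operatorname{diag}(1,2,\dots)$ in this basis. The seminorms of a Green part $G$ are the operator norms of $\mathcal N^l(\partial^\mu G)\mathcal N^l$. Iterated commutators of boundary symbols with $\mathcal N$ are bounded. So the Leibniz rule bounds $\mathcal N^{-l}\partial^\mu(f_{j+1}^X\cdots f_k^X)\mathcal N^l$ as in~\eqref{eq-tame}. The Green part of $f_1\cdots f_k$ is $\sum_jG_jf_{j+1}^X\cdots f_k^X$. Here $G_1$ is the Green part of $f_1$, and for $j>1$ the operator $G_j$ is the Green part of $f'f_j$, where $f'$ has interior symbol $f_1^M\cdots f_{j-1}^M$ and zero Green part. The $G_j$ satisfy the required bound by continuity of multiplication in $\Sigma$. This proves~\eqref{eq-tame}.

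Now choose a finite sum $\rho_0$ with smooth coefficients such that $u=1-\sigma(\cD)\rho_0$ has $\ell^1$-norm less than $1$. By~\eqref{eq-tame} and the hypothesis, every seminorm of $u^k$ in $\Sigma\rtimes\Gamma$ is at most $e^{o(k)}\|u\|^k$. So $\sigma(\cD)^{-1}=\rho_0\sum_ku^k$ converges in $\Sigma\rtimes\Gamma$. The last assertion holds because finite sums are dense and invertibility is an open condition.
\end{proof}

If the derivatives grow exponentially, the inverse of an $\ell^1$-elliptic symbol need not be smooth, and the integrals in~\eqref{eq-local} need not be defined. The index is still a finite sum of localized indices at elements of finite order, by~\eqref{eq-sum} and Theorem~\ref{th-bass}. We do not obtain a formula for these terms in that case.

\paragraph{Invertibility in the $C^*$-crossed product.}
Suppose only that the symbol is invertible in the maximal $C^*$-crossed product. Then $\cD$ is still Fredholm, and $\Ind\cD$ lies in $K_0(C^*_{\max}\Gamma)$. The index $\ind_{\{1\}}\cD$ is defined by the canonical trace. For torsion-free groups, the analogue of Theorem~\ref{th-main} would give $\ind\cD=\ind_{\{1\}}\cD$. This is false.

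\begin{prop}
There are a torsion-free group of rotations of the ball in $\R^5$ and a finite sum $\cD=\sum\cD_gT_g$, with symbol invertible in the maximal $C^*$-crossed product, such that $\ind\cD=1$ and $\ind_{\{1\}}\cD=0$.
\end{prop}
\begin{proof}
The group $SO(5)$ contains an infinite finitely generated subgroup $\Gamma$ with property~(T)~\cite{Mar}. By Selberg's lemma we may take it torsion-free. Let $B$ be an $SO(5)$-invariant elliptic operator of order zero on the ball, from $\Lambda^{ev}\CC^5$ to $\Lambda^{odd}\CC^5$, which represents the Bott element and is a bundle isomorphism near the boundary. Its equivariant index is the trivial one-dimensional representation~\cite{AtSi}. The Hodge star identifies $\Lambda^{ev}\CC^5$ and $\Lambda^{odd}\CC^5$ with one representation $\varrho$. We extend $B$ by the identity on the boundary summand of $H$. For a finite symmetric generating set $S$ put
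$$
q=\frac12+\frac1{2|S|}\sum_{g\in S}\varrho(g)U_g,\qquad\cD=1+q^k(B-1).
$$
Then $q$ commutes with $B$. By property~(T), the powers $q^k$ converge in the maximal crossed product to the projection $q_\infty$ onto invariant vectors. The operator $q_\infty B+1-q_\infty$ has invertible symbol and index $1$. So the same holds for $\cD$ if $k$ is large. On the other hand, $\Gamma$ is not amenable, so the reduced norm of $q$ is less than $1$. For large $k$ the operator $\cD$ is therefore invertible in the reduced crossed product. Hence $\Ind\cD$ maps to zero in $K_0(C_r^*\Gamma)$, and $\ind_{\{1\}}\cD=0$.
\end{proof}

A similar construction shows that the use of Theorem~\ref{th-bass} cannot be avoided. Let $\Gamma$ act trivially on the ball, and let $q$ be an idempotent matrix over $\ell^1(\Gamma)$. Then $q\otimes B+(1-q)\otimes1$ is elliptic, and its localized indices are the numbers $\tau_c(q)$.

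\end{document}
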